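\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}_{\ge 0}}
\newcommand{\ed}[1]{\xrightarrow{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Fibers and Bijectivity of the Pak-Stanley Labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pak and Stanley labeled the regions of the $k$-Shi arrangement bijectively by $k$-parking functions. Following Hopkins and Perkinson, Mazin extended the labeling to all deformations of the braid arrangement and showed that it maps onto the parking functions of an oriented multigraph. Bijectivity was later characterized for central arrangements by Mazin and Miller, and for transitive arrangements by Bernardi and Goregaokar. We characterize it for all deformations: the labeling is bijective if and only if, together with any two hyperplanes $x_i-x_j=a>0$ and $x_i-x_k=b>0$ with $j\ne k,$ the arrangement contains the hyperplane $x_j-x_k=b-a.$ More generally, we determine which labels occur exactly once, and we show that the closure of the union of the regions with a given label is contractible. This proves two conjectures of Mazin and Miller. We also determine the multigraphs that admit a bijective labeling among acyclic multigraphs, and among connected multigraphs in which every vertex has at least three out-neighbors and two in-neighbors.
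\end{abstract}

\maketitle

\section*{Introduction}

The Pak-Stanley labeling (\cite{St98}) is a bijection from the regions of the $k$-Shi arrangement to the $k$-parking functions. Hopkins and Perkinson (\cite{HP16}) studied the same rule for arrangements built from a graph $G$ and proved that the labels are exactly the $G$-parking functions, as Duval, Klivans, and Martin had conjectured. Mazin (\cite{Ma17}) extended this to every finite arrangement of hyperplanes $x_i-x_j=a$ with $a>0,$ where $G$ is now an oriented multigraph.

In this generality several regions may share a label. Baker (\cite{Ba19}) found a condition on $G$ that is necessary, but not sufficient, for bijectivity. Mazin and Miller (\cite{MM18}) proved that it is sufficient for central arrangements. They also conjectured that injectivity can always be checked locally and, more strongly, that the union of the regions with a given label has connected closure. Bennett, Martinez, Mock, Rojas Kirby, and Truax (\cite{B+22}) computed the multiplicities of labels in the $G$-Shi arrangements of paths, stars, and cycles, and showed that in any $G$-Shi arrangement the maximal labels occur once. Recently Bernardi and Goregaokar (\cite{BG26}) determined the transitive arrangements with a bijective labeling, and recorded the general case as an open question.

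The purpose of this paper is to answer that question and to prove both conjectures. We strengthen Mazin's theorem by showing that the closure of the union of the regions with a given label is a retract of the whole space (Theorem \ref{Theorem: retract}). We then give a necessary and sufficient condition for a region to be the only one with its label (Theorem \ref{Theorem: unique}). It follows that bijectivity is a condition on pairs of hyperplanes. We show that it is also equivalent to the equality of the characteristic polynomials of the arrangement and of the Laplacian of $G$ (Theorem \ref{Theorem: bijectivity}). These results hold for all the arrangements considered in \cite{Ma17}.

Mazin and Miller also asked which multigraphs come from at least one arrangement with a bijective labeling. Here our answer is partial. It covers acyclic multigraphs, and connected multigraphs in which every vertex has at least three out-neighbors and two in-neighbors. We show by an example that the general answer cannot be given by finitely many linear inequalities in the edge multiplicities, even for three vertices.

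We borrow three ideas from elsewhere. Fixed point sets of order preserving maps that commute with adding constants are known to be retracts; see Akian, Gaubert, and Vannucci (\cite{AGV21}). Hetyei (\cite{He23}) encodes regions by weighted oriented graphs, as we do in Section \ref{Section: Bijectivity}. The comparison of forests with broken circuits follows Hallam, Martin, and Sagan (\cite{HMS16}), whose work on increasing spanning forests covers the central case of Lemma \ref{Lemma: forests}.

Section \ref{Section: Labeling} recalls the labeling and the conjectures. Section \ref{Section: Fibers} treats the topology of the fibers, and Section \ref{Section: Bijectivity} treats repeated labels and bijectivity. In Section \ref{Section: Multigraphs} we turn to multigraphs, and conclude with a characterization of the $k$-Shi arrangements.

\section{Multigraph Arrangements and Their Labelings}\label{Section: Labeling}

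Throughout, $\A$ is a finite set of hyperplanes
$$
H_{ij}^a:=\{x_i-x_j=a\}\subset\RR^n,\qquad i\ne j,\quad a>0.
$$
The {\it regions} of $\A$ are the connected components of its complement, and $R_0$ is the region containing the origin. Everything below is invariant under translations by multiples of $\mathbf 1:=(1,\ldots,1),$ so one can equally well work in $V:=\{x_1+\ldots+x_n=0\}\cong\RR^n/\RR\mathbf 1,$ as in \cite{Ma17}.

\begin{definition}
The oriented multigraph $G=G_\A$ has vertices $1,\ldots,n$ and one edge $i\ed{a}j$ for each $H_{ij}^a\in\A.$ We call $i$ the {\it tail} and $a$ the {\it length} of this edge. Put
$$
S_{ij}:=\{a>0:H_{ij}^a\in\A\},\qquad m_{ij}:=\sharp S_{ij},\qquad D_{ij}:=S_{ij}\cup(-S_{ji}).
$$
If $m_{ij}>0,$ then $j$ is an {\it out-neighbor} of $i$ and $i$ is an {\it in-neighbor} of $j.$
\end{definition}

Thus the hyperplane $x_i-x_j=c$ belongs to $\A$ if and only if $c\in D_{ij}.$ Note that $0\notin D_{ij}.$ The length of a path or a cycle is the sum of the lengths of its edges.

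\begin{definition}
An edge $i\ed{a}j$ is {\it crossed} for a region $R$ if $x_i-x_j>a$ on $R,$ and {\it uncrossed} otherwise. The {\it Pak-Stanley label} of $R$ is the function $\lambda_R$ whose value at $i$ is the number of crossed edges with tail $i.$
\end{definition}

\begin{definition}
We say that $f:\{1,\ldots,n\}\to\ZZ$ is a {\it $G$-parking function} if every non-empty set $I$ of vertices contains a vertex $i$ from which at least $f(i)$ edges lead out of $I.$
\end{definition}

\begin{theorem}[\cite{Ma17}]\label{Theorem: Mazin}
The set of labels of the regions of $\A$ is the set of $G$-parking functions.
\end{theorem}

The labeling is {\it locally injective} if, for every point $x,$ the regions whose closures contain $x$ have distinct labels. Let $F_f$ denote the closure of the union of the regions with label $f.$

\begin{conjecture}[\cite{MM18}]\label{Conjecture: MM}
{\rm (1)} A locally injective labeling is injective. {\rm (2)} The set $F_f$ is connected for every label $f.$
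\end{conjecture}

\section{Fibers of the Labeling}\label{Section: Fibers}

Vectors and functions will be compared coordinatewise. For $x\in\RR^n$ put
$$
\lambda^-_x(i):=\sharp\{i\ed{a}j:\ x_i-x_j>a\},\qquad \lambda^+_x(i):=\sharp\{i\ed{a}j:\ x_i-x_j\ge a\}.
$$
Let $G_x\subset G$ consist of the edges whose hyperplanes contain $x.$ It has at most one edge between any two vertices, and $x_i>x_j$ for each of its edges $i\to j.$ The second part of the following lemma will be needed in Section \ref{Section: Bijectivity}.

\begin{lemma}\label{Lemma: local}
The labels of the regions whose closures contain $x$ are exactly the integer valued functions $f$ with $\lambda^-_x\le f\le\lambda^+_x.$

Moreover, fix such an $f$ and put $e:=f-\lambda_x^-.$ Let $P$ and $Q$ be disjoint sets of vertices such that, in $G_x,$ every $v\in P$ has at most $e(v)$ out-neighbors outside $P,$ and every $v\in Q$ has at least $e(v)$ out-neighbors in $Q.$ Then there is $d\in\RR^n,$ positive on $P$ and negative on $Q,$ such that $x+\varepsilon d$ lies in a region with label $f$ for all small $\varepsilon>0.$
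\end{lemma}

\begin{proof}
A region whose closure contains $x$ lies on the same side as $x$ of every hyperplane not passing through $x,$ so its label lies between $\lambda^-_x$ and $\lambda^+_x.$ The converse is the case $P=Q=\emptyset$ of the second statement.

To prove the second statement, we choose distinct numbers $d_v,$ in order of non-decreasing $x_v,$ so that $d_v>d_w$ for exactly $e(v)$ of the out-neighbors $w$ of $v$ in $G_x.$ When we reach $v,$ these numbers $d_w$ have been chosen, and there are at least $e(v)$ of them. So the admissible values of $d_v$ form a non-empty open interval, up to finitely many points. If $v\in P,$ then at most $e(v)$ of the $d_w$ are non-positive, so the interval contains positive numbers. If $v\in Q,$ then at least $e(v)$ of the $d_w$ are negative, so the interval contains negative numbers. Hence $d_v$ can be given the required sign. For small $\varepsilon>0$ the point $x+\varepsilon d$ lies on no hyperplane of $\A,$ and its region has label $\lambda_x^-+e=f.$
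\end{proof}

For $f,g:\{1,\ldots,n\}\to\ZZ$ put
$$
F(f,g):=\{x\in\RR^n:\ \lambda_x^+\ge f,\ \ \lambda_x^-\le g\}.
$$
If $g\ge f,$ then by Lemma \ref{Lemma: local} this is the closure of the union of the regions with $f\le\lambda_R\le g.$ In particular, $F(f,f)=F_f.$ If $g\le f,$ then it is the intersection of the sets $F_h$ with $g\le h\le f.$

\begin{theorem}\label{Theorem: retract}
Let $f$ be a $G$-parking function. Then $F_f$ is non-empty, and there is a retraction $\RR^n\to F_f$ that is $1$-Lipschitz in the supremum norm. In particular, $F_f$ is contractible. The same holds for $F(f,g)$ whenever $g\ge f-\mathbf 1.$
\end{theorem}

\begin{remark}
Non-emptiness of $F_f$ is the surjectivity in Theorem \ref{Theorem: Mazin}, which the proof does not use. Connectedness is part (2) of Conjecture \ref{Conjecture: MM}. The regions in $F_f$ need not be connected through faces of small codimension. For example, let $\A$ consist of $H_{i1}^1$ and $H_{i2}^1$ for $3\le i\le n.$ Exactly two regions have the label $(0,0,1,\ldots,1),$ and in $V$ their closures meet at a single point.
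\end{remark}

\begin{proof}[Proof of Theorem \ref{Theorem: retract}]
Write $F:=F(f,g).$ Let $T_i^s(x)$ be the $s$-th smallest, counted with multiplicity, of the numbers $x_j+a$ over all edges $i\ed{a}j.$ Put $T_i^0:=-\infty,$ and $T_i^s:=+\infty$ if $s$ exceeds the number of these edges. Then
$$
\lambda^+_x(i)\ge s\iff x_i\ge T_i^s(x),\qquad \lambda_x^-(i)\le s\iff x_i\le T_i^{s+1}(x).
$$
Define $\Phi:\RR^n\to\RR^n$ by
$$
\Phi(x)_i:=\max\left(T_i^{f(i)}(x),\ \min\left(x_i,\ T_i^{g(i)+1}(x)\right)\right).
$$
The values are finite, because $g(i)\ge0$ and, by the parking condition for $I=\{i\},$ at least $f(i)$ edges have tail $i.$ The map $\Phi$ is continuous, preserves the order, and commutes with adding multiples of $\mathbf 1.$ Since $f(i)\le g(i)+1,$ the number $\Phi(x)_i$ is the point of the interval $[T_i^{f(i)}(x),T_i^{g(i)+1}(x)]$ nearest to $x_i.$ Therefore $F$ is the fixed point set of $\Phi.$ Also, $\lambda_x^+\ge f$ implies $\Phi(x)\le x,$ and $\lambda_x^-\le g$ implies $\Phi(x)\ge x.$

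Let us find a fixed point. Applying the parking condition repeatedly to the set of vertices not yet chosen, we order the vertices as $v_1,\ldots,v_n$ so that at least $f(v_s)$ edges lead from $v_s$ to $\{v_1,\ldots,v_{s-1}\}.$ Put $z_{v_s}:=sM,$ where $M>0$ exceeds all lengths. Then $\lambda_z^+\ge f,$ so $\Phi(z)\le z.$ On the other hand $\lambda_0^-=0,$ so $\Phi(0)\ge0.$ As $0\le z,$ we obtain
$$
0\le\Phi(0)\le\Phi^2(0)\le\ldots\le z,
$$
and the limit of this sequence lies in $F.$

The existence of the retraction is now a general fact about such maps (\cite{AGV21}). We include the short argument. For $x\in\RR^n$ let $u(x)$ be the coordinatewise infimum of $\{y\in F:y\ge x\}.$ This set is non-empty because $F+\RR\mathbf 1=F.$ Each of its points $y$ satisfies $\Phi(u(x))\le\Phi(y)=y,$ so $\Phi(u(x))\le u(x).$ The sequence $\Phi^m(u(x))$ is therefore non-increasing. It is bounded below by any $y'\in F$ with $y'\le x,$ so it converges to a point $\rho(x)\in F.$ The map $\rho$ is the identity on $F,$ preserves the order, and commutes with adding multiples of $\mathbf 1.$ Hence $x-c\mathbf 1\le x'\le x+c\mathbf 1$ implies $\rho(x)-c\mathbf 1\le\rho(x')\le\rho(x)+c\mathbf 1,$ which is the Lipschitz property.
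\end{proof}

\section{Repeated Labels and Bijectivity}\label{Section: Bijectivity}

We first consider one label at a time. Paths and walks are allowed to have no edges.

\begin{theorem}\label{Theorem: unique}
A region $R$ is the only region with label $\lambda_R$ if and only if the following holds. For every crossed edge $i\ed{a}j$ and every uncrossed edge $i\ed{b}k$ with the same tail, there exist a vertex $s,$ an oriented path of uncrossed edges from $j$ to $s,$ and an oriented path of crossed edges from $k$ to $s,$ whose respective lengths $\alpha$ and $\beta$ satisfy
$$
a+\alpha\le b+\beta.
$$
\end{theorem}

\begin{remark}
The crossed edges form an acyclic graph, so this condition can be tested in polynomial time by computing shortest and longest paths. In contrast, computing the exact multiplicity of a label is $\#P$-hard. Indeed, given a simple graph, take one coordinate for each vertex $v$ and each edge $e,$ and the hyperplanes $x_e-x_v=1$ for $v\in e.$ The regions whose label is $0$ on vertices and $1$ on edges correspond to the acyclic orientations of the graph, and counting these is $\#P$-complete (\cite{Li86}).
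\end{remark}

To prove the theorem, we form a weighted oriented graph $\Gamma,$ whose edges we call {\it arcs.} Each uncrossed edge $i\ed{b}k$ gives a {\it positive} arc $i\to k$ of weight $b.$ Each crossed edge $i\ed{a}j$ gives a {\it negative} arc $j\to i$ of weight $-a.$ Then
$$
R=\{x:\ x_p-x_q<w\ \text{ for every arc } p\to q \text{ of weight } w\}.
$$
Since $R\neq\emptyset,$ every non-empty closed walk in $\Gamma$ has positive weight. So if there is a walk from $p$ to $q,$ there is one of minimal weight, which we call a {\it geodesic.} A geodesic has no repeated vertices, and its subwalks are geodesics.

A {\it valley} is a walk made of a negative arc followed by a positive arc. A walk is {\it sorted} if it contains no valley, i.e. if its positive arcs precede its negative arcs. The condition of Theorem \ref{Theorem: unique} says that every valley can be replaced by a sorted walk with the same ends and no larger weight.

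\begin{lemma}\label{Lemma: sorting}
Suppose that every geodesic valley can be replaced by a sorted walk with the same ends and the same weight. Then every walk can be replaced by a sorted geodesic with the same ends.
\end{lemma}

\begin{proof}
Suppose that there is a walk from $p$ to $q.$ For each vertex $v$ reachable from $p,$ let $h(v)$ be the weight of a geodesic from $p$ to $v.$ List these vertices in order of non-increasing $h,$ and give the $t$-th one the cost $2^t.$ Choose a geodesic from $p$ to $q$ whose vertices have the least total cost.

If it contains a valley $j\to i\to k,$ replace the valley by a sorted walk of the same weight. The result is again a geodesic. Along the inserted walk $h$ first increases and then decreases, so every new vertex $v$ satisfies $h(v)\ge\min(h(j),h(k))>h(i).$ The new vertices are distinct and precede $i$ in the list, so together they cost less than $i.$ This contradicts our choice.
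\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: unique}]
Assume that the condition holds, and that a point $y$ lies in a region $R'\ne R$ with $\lambda_{R'}=\lambda_R.$ Define the {\it excess} of a walk of weight $w$ from $p$ to $q$ to be $y_p-y_q-w.$ It is the sum of the excesses of the arcs of the walk. An arc has positive excess if its hyperplane separates $R$ from $R',$ and negative excess otherwise. The equality $\lambda_{R'}(i)=\lambda_R(i)$ means that, among the arcs of positive excess, the number of positive arcs leaving $i$ equals the number of negative arcs entering $i.$

Choose a walk $W$ of maximal excess. By Lemma \ref{Lemma: sorting} we may take it to be sorted. Its excess is positive because $R'\ne R.$ Its first and last arcs have positive excess, since otherwise deleting one of them would increase the excess. If the first arc is a positive arc leaving $i,$ then some negative arc of positive excess enters $i,$ and we put it in front of $W.$ Otherwise all arcs of $W$ are negative. If the last one enters $i,$ then some positive arc of positive excess leaves $i,$ and we append it to $W.$ In both cases the excess increases, which is a contradiction.

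Now assume that the condition fails. By Lemma \ref{Lemma: sorting} there is a geodesic valley $j\to i\to k,$ with weights $-a$ and $b,$ such that no sorted walk from $j$ to $k$ has weight $b-a.$ Recall that a finite system of inequalities $x_p-x_q\le w$ is solvable if and only if the corresponding weighted graph has no closed walk of negative weight. As the valley is a geodesic, adding to $\Gamma$ an arc $k\to j$ of weight $a-b$ creates no such walk. Hence there is $x\in\overline R$ with $x_j-x_k=b-a.$

Let $P$ be the set of vertices reachable from $j$ along uncrossed edges of $G_x,$ and let $Q$ be the set of vertices reachable from $k$ along crossed edges of $G_x.$ A common vertex of $P$ and $Q$ would give a sorted walk from $j$ to $k$ of weight $x_j-x_k=b-a,$ so $P\cap Q=\emptyset.$ The number $e(v)=\lambda_R(v)-\lambda_x^-(v)$ counts the crossed edges of $G_x$ with tail $v.$ Therefore $P$ and $Q$ satisfy the hypotheses of Lemma \ref{Lemma: local} with $f=\lambda_R.$ We obtain a point $y=x+\varepsilon d$ in a region with label $\lambda_R,$ where $d_j>0>d_k.$ Then $y_j-y_k>b-a,$ while the opposite inequality holds on $R.$ So $y\notin R.$
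\end{proof}

\begin{definition}
A {\it fork} is a pair of edges $i\ed{a}j$ and $i\ed{b}k$ with $j\ne k.$ It is {\it closed} if $b-a\in D_{jk},$ and {\it open} otherwise.
\end{definition}

In other words, a fork is closed if a third hyperplane of $\A$ contains $H_{ij}^a\cap H_{ik}^b.$ See Figure \ref{Figure: forks}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw (240:2.2)--(60:2.2) node[above] {\footnotesize $H_{12}^a$};
\draw (300:2.2)--(120:2.2) node[above] {\footnotesize $H_{13}^b$};
\draw (180:1.4) node {\small $000$};
\draw (270:1.5) node {\small $\mathbf{100}$};
\draw (0:1.4) node {\small $200$};
\draw (90:1.5) node {\small $\mathbf{100}$};
\begin{scope}[xshift=7cm]
\draw (240:2.2)--(60:2.2) node[above] {\footnotesize $H_{12}^a$};
\draw (300:2.2)--(120:2.2) node[above] {\footnotesize $H_{13}^b$};
\draw (180:2.2)--(0:2.2) node[right] {\footnotesize $H_{23}^{b-a}$};
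\draw (210:1.5) node {\small $000$};
\draw (270:1.5) node {\small $100$};
\draw (330:1.5) node {\small $200$};
\draw (30:1.5) node {\small $210$};
\draw (90:1.5) node {\small $110$};
\draw (150:1.5) node {\small $010$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{An open fork and a closed fork, with $0<a<b.$}\label{Figure: forks}
\end{figure}

Open forks can also be detected by counting. Let $L$ be the Laplacian of $G,$ so that $L_{ij}=-m_{ij}$ for $i\ne j$ and $L_{ii}=\sum_{j\neq i}m_{ij}.$ Write the characteristic polynomials of $\A$ (in $\RR^n$) and of $L$ as
$$
\chi_\A(t)=\sum_s(-1)^sb_st^{n-s},\qquad \det(t\,\mathrm{Id}-L)=\sum_s(-1)^s\varphi_st^{n-s}.
$$
Here $b_s$ is the sum of the absolute values $|\mu(X)|$ of the M\"obius function over the flats $X$ of codimension $s.$ By Zaslavsky's theorem, $\sum_s b_s$ is the number of regions (see \cite{St07}). Call a set of edges a {\it rooted forest} if the edges have distinct tails and form no oriented cycle. By the matrix-tree theorem (\cite{Ch82}), $\varphi_s$ is the number of rooted forests with $s$ edges. The number of $G$-parking functions equals the total number $\sum_s\varphi_s$ of rooted forests. This is \cite[Theorem 2.1]{PS04}, applied to $G$ with an added root and one edge from each vertex to the root.

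\begin{lemma}\label{Lemma: forests}
One has $b_s\ge\varphi_s$ for all $s,$ and $b_2-\varphi_2$ is the number of open forks.
\end{lemma}

\begin{proof}
A rooted forest has no cycles even after forgetting the orientation. So if it has $s$ edges, their hyperplanes intersect in a flat of codimension $s.$ Fix a flat $X$ and a generic point $x\in X,$ and order the edges of $G_x$ so that the value of $x$ at the tail is non-decreasing. By the broken circuit theorem (see \cite{St07}), $|\mu(X)|$ counts the maximal forests of the unoriented graph $G_x$ that contain no broken circuit, i.e. no cycle with its first edge removed.

A rooted forest with intersection $X$ is a maximal forest of $G_x.$ Suppose that it contains an unoriented path which forms a cycle together with another edge $j\to k$ of $G_x.$ The maximum of $x$ on the path is not attained at an inner vertex, since that vertex would be the tail of two edges of the forest. As $x_j>x_k,$ the maximum is attained only at $j.$ The path has at least two edges, so one of them has a tail other than $j$ and precedes $j\to k.$ Thus the forest contains no broken circuit. Summing over $X$ gives $b_s\ge\varphi_s.$

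Let $X$ have codimension two. If $G_x$ has three edges, it is an acyclically oriented triangle, $|\mu(X)|=2,$ and two rooted forests have intersection $X.$ Otherwise $G_x$ has two edges and $|\mu(X)|=1.$ These two edges fail to be a rooted forest exactly when they are an open fork.
\end{proof}

\begin{theorem}\label{Theorem: bijectivity}
For any arrangement $\A$ the following are equivalent:
\begin{enumerate}
\item The labeling is a bijection from the regions to the $G$-parking functions.
\item The labeling is locally injective.
\item Every fork is closed, i.e. $S_{ik}-S_{ij}\subset D_{jk}$ for all distinct $i,j,k.$
\item $\chi_\A(t)=\det(t\,\mathrm{Id}-L).$
\end{enumerate}
In general, the number of regions exceeds the number of $G$-parking functions by at least the number of open forks.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If a fork $i\ed{a}j,$ $i\ed{b}k$ is open, then a generic point of $H_{ij}^a\cap H_{ik}^b$ lies on no other hyperplane. Four regions meet there, and the two for which exactly one of these edges is crossed have the same label. So (2) implies (3).

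Assume (3). We check the condition of Theorem \ref{Theorem: unique} for an arbitrary region $R.$ Let $i\ed{a}j$ be crossed and $i\ed{b}k$ uncrossed, so that $x_j-x_k<b-a$ on $R.$ If $j=k,$ then $a<b,$ and we take both paths empty. If $j\ne k$ and $b>a,$ then $G$ has the edge $j\ed{b-a}k.$ It is uncrossed, and we take $s=k,$ $\alpha=b-a,$ $\beta=0.$ In the remaining case $G$ has the edge $k\ed{a-b}j.$ It is crossed, and we take $s=j,$ $\alpha=0,$ $\beta=a-b.$ Hence the labeling is injective, and (1) follows from Theorem \ref{Theorem: Mazin}.

Finally, the number of regions minus the number of $G$-parking functions is $\sum_s(b_s-\varphi_s).$ So Lemma \ref{Lemma: forests} and Theorem \ref{Theorem: Mazin} give the equivalence of (1) and (4), and the last statement.
\end{proof}

The equivalence of (1) and (2) is part (1) of Conjecture \ref{Conjecture: MM}. For central arrangements, the equivalence of (1) and (3) is the main theorem of \cite{MM18}.

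\section{Multigraphs with a Bijective Labeling}\label{Section: Multigraphs}

\begin{definition}
An oriented multigraph without loops is {\it admissible} if it equals $G_\A$ for some arrangement $\A$ with a bijective labeling.
\end{definition}

Non-empty finite sets $S,S'\subset\RR$ satisfy $\sharp(S-S')\ge\sharp S+\sharp S'-1.$ So Theorem \ref{Theorem: bijectivity} recovers Baker's necessary condition for admissibility (\cite{Ba19}, see also \cite{MM18}):
\begin{equation}\label{Equation: Baker}
m_{jk}+m_{kj}\ge m_{ij}+m_{ik}-1\qquad\text{whenever } j\ne k \text{ and } m_{ij},m_{ik}>0.
\end{equation}
The next theorem was proved in \cite{MM18} for graphs without multiple edges.

\begin{theorem}\label{Theorem: acyclic}
An acyclic multigraph is admissible if and only if it satisfies \eqref{Equation: Baker}.
\end{theorem}

\begin{proof}
Assume \eqref{Equation: Baker}, and number the vertices so that $i<j$ for every edge $i\to j.$ For $i=n,n-1,\ldots,1$ we choose sets $S_{ij}$ of consecutive positive integers so that all forks with tail $i$ are closed. If $i$ has out-neighbors, let $j$ be the smallest one, and put $S_{ij}:=\{1,\ldots,m_{ij}\}.$ For any other out-neighbor $k,$ the set $S_{jk}=\{c+1,\ldots,c+m_{jk}\}$ has been chosen, and $m_{jk}\ge m_{ij}+m_{ik}-1.$ Put
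$$
S_{ik}:=\{c+m_{ij}+1,\ldots,c+m_{ij}+m_{ik}\}.
$$
Then $S_{ik}-S_{ij}\subset S_{jk}.$ For two distinct out-neighbors $k,l\ne j$ we get
$$
S_{il}-S_{ik}=(S_{il}-1)-(S_{ik}-1)\subset S_{jl}-S_{jk}\subset D_{kl},
$$
because the forks with tail $j$ are closed.
\end{proof}

With oriented cycles the answer is no longer linear in the multiplicities.

\begin{theorem}\label{Theorem: quadratic}
Let $p,q\ge1.$ The multigraph on three vertices with
$$
m_{12}=2,\quad m_{21}=1,\quad m_{13}=p,\quad m_{31}=q,\quad m_{23}=p+q,\quad m_{32}=0
$$
is admissible if and only if $p\le\binom q2.$
\end{theorem}

\begin{proof}
Write $S_{12}=\{a,a+\delta\}$ with $\delta>0,$ $S_{21}=\{b\},$ and $c:=a+b.$ All forks are closed if and only if $S_{13}-S_{12}\subset S_{23}$ and $S_{23}-b\subset D_{13}.$ Since $\sharp S_{23}=\sharp D_{13},$ this means that
\begin{equation}\label{Equation: three}
S_{23}=b+D_{13}\qquad\text{and}\qquad S_{13}-\{c,c+\delta\}\subset D_{13}.
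\end{equation}

Suppose that these conditions hold. All elements of $S_{13}$ exceed $a+\delta,$ so an arithmetic progression with difference $\delta$ in $D_{13}$ cannot change sign. For $s\in S_{13},$ let $h\ge1$ be minimal with $s-hc\le0.$ By induction on $t,$ the progression $\{s-tc-u\delta:u=0,\ldots,t\}$ lies in $S_{13}$ for $t<h,$ and in $-S_{31}$ for $t=h.$ This last progression determines $s.$ A set of $q$ numbers contains at most $\max(q-h,0)$ progressions with $h+1$ terms and difference $\delta.$ Therefore $p\le\sum_{h=1}^{q-1}(q-h)=\binom q2.$

Conversely, let $p\le\binom q2.$ Take $a=\delta=1,$ $b=q+1,$ and $S_{31}:=\{1,\ldots,q\}.$ Let $S_{13}$ consist of the $p$ smallest of the $\binom q2$ distinct numbers $hc-u,$ where $h$ and $u$ are positive integers with $h+u\le q.$ Then $S_{23}:=b+D_{13}$ consists of $p+q$ positive numbers, and \eqref{Equation: three} holds.
\end{proof}

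When every vertex has enough neighbors, we can list the arrangements themselves. We call two arrangements {\it equivalent} if they differ by renumbering the coordinates, rescaling by a positive factor, and moving the origin to another point $z\in R_0.$ The last operation replaces the length $a$ of an edge $i\to j$ by $a-z_i+z_j.$ It changes neither the labels nor the lengths of oriented cycles.

\begin{definition}
For $r\in\ZZ^n$ let
$$
\C(r):=\{H_{ij}^a:\ i\ne j,\ \ a\in\mathbb Z,\ \ 0<a\le r_j,\ \ a\equiv j-i \!\!\pmod n\}.
$$
\end{definition}

In the coordinates $y_i=(x_i+i)/n$ these are subarrangements of the affine braid arrangement, and $\C(kn,\ldots,kn)$ is the $k$-Shi arrangement. After reversing the order of the coordinates, they are the $(\mathbf m,\varepsilon)$-arrangements of Bernardi and Goregaokar. It is proved in \cite{BG26} that their labelings are bijective, and that they are the only transitive arrangements with this property. The following theorem assumes nothing about the lengths.

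\begin{theorem}\label{Theorem: classification}
Suppose that $G$ is connected as an unoriented graph, and that every vertex has at least three out-neighbors and at least two in-neighbors. Then the labeling is bijective if and only if $\A$ is equivalent to some $\C(r).$
\end{theorem}

\begin{remark}
Two out-neighbors are not enough. Let $n\ge3,$ let $B\subset(0,1)$ be any non-empty finite set with $1-B=B,$ and put $S_{i,i+1}=B$ and $S_{i,i+2}=\{1\},$ with indices modulo $n$ and no other edges. All forks are closed, although $B$ need not be an arithmetic progression. We do not have a description of all admissible multigraphs, and by Theorem \ref{Theorem: quadratic} any such description has to involve non-linear conditions.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Theorem: classification}]
Consider a fork $i\ed{a}j,$ $i\ed{b}k$ in $\C(r)$ with $a\le b.$ Then $b-a\equiv k-j\not\equiv0$ and $b-a\le r_k,$ so the fork is closed. Conversely, assume that all forks of $\A$ are closed. Note that $n\ge4.$ All cycles below are oriented, and a $2$-cycle is a cycle with two edges.

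\medskip
{\it Step 1. If $a<a'$ belong to the same set $S_{ij},$ then $G$ has a $2$-cycle of length $\delta:=a'-a.$}

Suppose not. Then no progression with difference $\delta$ in a set $D_{jk}$ changes sign. Let $\ell\ge2$ be the largest number of terms of such a progression in any of the sets $S_{ij}.$ Among these progressions with $\ell$ terms, over all $i$ and $j,$ choose $P\subset S_{ij}$ with the smallest first term. There are edges $i\ed{b}k$ and $i\ed{c}l$ with $j,k,l$ distinct. The progression $b-P$ lies in $D_{jk}.$ It is not negative, since $P-b\subset S_{kj}$ would contradict the choice of $P.$ So $b-P\subset S_{jk},$ and likewise $c-P\subset S_{jl}.$ Then $D_{kl}$ contains $(c-P)-(b-P),$ which is a progression with difference $\delta$ and $2\ell-1>\ell$ terms. This progression has constant sign, contrary to the choice of $\ell.$

\medskip
{\it Step 2. Some cycle of minimal length passes through all vertices.}

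Let $K$ be a strongly connected component of $G$ that no edge enters. Every vertex has an in-neighbor, so $K$ has more than one vertex. Suppose that some edges leave $K,$ and let $i\ed{b}k$ be a shortest one. Take an edge $i\ed{a}j$ inside $K.$ This fork is closed, so either a shorter edge $j\ed{b-a}k$ leaves $K,$ or an edge $k\to j$ enters $K.$ Both are impossible. As $G$ is connected, it is therefore strongly connected.

Let $\gamma$ be the minimal length of a cycle, and let $C$ be a cycle of length $\gamma$ with as many vertices as possible. If $C$ misses a vertex, take a shortest edge $i\ed{b}k$ with $i\in C$ and $k\notin C,$ and the edge $i\ed{a}j$ of $C.$ By minimality there is no edge $j\ed{b-a}k,$ so there is an edge $k\ed{a-b}j.$ Inserting $k$ between $i$ and $j$ gives a cycle of length $\gamma$ with more vertices, which is a contradiction. We renumber the vertices so that $C$ is $1\to2\to\ldots\to n\to1,$ and from now on read them modulo $n.$

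\medskip
{\it Step 3. Up to equivalence, the edges of $C$ have length $1,$ and every edge $i\to j$ has an integer length congruent to $j-i$ modulo $n.$}

Call an edge $i\to k$ {\it regular} if its length equals that of some walk from $i$ to $k$ along $C.$ Suppose that $i\ed{b}k$ is a shortest irregular edge, and let $i\ed{a}i+1$ be the edge of $C.$ If $b<a,$ then the irregular edge and the part of $C$ from $k$ to $i$ form a cycle shorter than $\gamma.$ If $b=a,$ the two edges coincide or form an open fork. So $b>a.$ If $k\ne i+1,$ then the edge $i+1\ed{b-a}k$ exists and is regular. If $k=i+1,$ then Step 1 gives a $2$-cycle of length $b-a.$ Its edges are shorter than $b,$ hence regular, so $b-a$ is a multiple of $\gamma.$ In both cases $i\ed{b}k$ is regular, which is a contradiction.

Thus all edges are regular. Move the origin to a point $z$ for which all edges of $C$ get length $\gamma/n.$ Every edge still has the length of a non-empty walk along $C.$ In particular all the new lengths are positive, so $z\in R_0.$ It remains to rescale by $n/\gamma.$

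\medskip
For integers $u<w$ with $u\not\equiv w,$ we now write $u\to w$ if $G$ has an edge of length $w-u$ from the class of $u$ to the class of $w.$ This relation is invariant under the shift by $n,$ and $u\to u+1$ for all $u.$ Since forks are closed, induction gives the following {\it sliding rule.} If $u\to w$ and $u=u_0\to u_1\to\ldots\to u_t<w,$ where none of $u_0,\ldots,u_t$ is congruent to $w,$ then $u_t\to w.$

\medskip
{\it Step 4. For every $u$ there is $v$ with $u\to v$ and $u+2\le v\le u+n-1.$}

Suppose that this fails for some $u.$ After a cyclic renumbering, $u=-1.$ This vertex has at least three out-neighbors, so
$$
-1\to p+sn\quad\text{and}\quad -1\to q+tn\qquad\text{for some } 1\le p<q\le n-2 \text{ and } s,t\ge1.
$$

Sliding by unit steps turns an edge of length $b>n$ ending at $j$ into an edge from $j-1$ to $j$ of length $1+n\lfloor b/n\rfloor.$ By Step 1, there is then a $2$-cycle shorter than $b.$ Hence $2$-cycles exist, and a shortest one has both edges shorter than $n.$ Its length is therefore $n,$ so $k\to l\to k+n$ for some $0\le k<l\le n-1.$ If $k>0,$ then $l-n\to k$ slides by unit steps to $-1\to k,$ contrary to our assumption. So $0\to l\to n.$

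We may assume that $l\ge q.$ Indeed, if $l<q,$ slide $-1\to q+tn$ along
$$
-1\to0\to l\to n\to l+n\to\ldots\to tn
$$
and shift, to get $0\to q.$ Also $l\to n$ slides by unit steps to $q\to n.$ So $l$ can be replaced by $q.$

Now the path $-1\to0\to l\to l+1\to\ldots\to n-1$ avoids the class of $p.$ Sliding $-1\to p+sn$ along $s$ consecutive copies of this path gives $sn-1\to p+sn.$ Thus $-1\to p,$ again contrary to our assumption.

\medskip
{\it Step 5. One has $w-2\to w$ for every $w.$}

The class of $w$ has an in-neighbor other than the class of $w-1.$ Sliding by unit steps, we get $w-2-sn\to w$ for some $s\ge0.$ Take $s$ minimal, and suppose that $s\ge1.$ Step 4 gives $v$ with
$$
w-1-sn\to v,\qquad w+1-sn\le v\le w-2-(s-1)n.
$$
Slide from $w-2-sn$ to $w-1-sn,$ then to $v,$ and then by unit steps to $w-2-(s-1)n.$ This path avoids the class of $w,$ so $w-2-(s-1)n\to w,$ contrary to the choice of $s.$

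\medskip
Finally, suppose that $u\to w,$ $u<v<w,$ and $v\not\equiv w.$ By Step 5 one can go from $u$ to $v$ by steps of length $1$ and $2$ while avoiding the class of $w.$ So $v\to w.$ This means that $\A=\C(r),$ where $r_j$ is the largest length of an edge ending at $j.$
\end{proof}

We conclude with a converse to the theorem of Pak and Stanley for unoriented multigraphs.

\begin{corollary}
Let $n\ge4,$ let $G$ be connected, and suppose that $m_{ij}=m_{ji}$ for all $i\neq j.$ Then the labeling is bijective if and only if $\A$ is equivalent to the $k$-Shi arrangement $\C(kn,\ldots,kn)$ for some $k\ge1.$
\end{corollary}

\begin{proof}
Suppose that the labeling is bijective. All forks are closed, so any two neighbors of a vertex are adjacent. As $G$ is connected, all $m_{ij}$ are positive. By Theorem \ref{Theorem: classification} we may assume that $\A=\C(r).$ Then, with indices modulo $n,$
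$$
m_{j-1,j}\ge m_{j-2,j}\ge\ldots\ge m_{j+1,j}=m_{j,j+1}
$$
for every $j.$ Going once around the cycle shows that all these inequalities are equalities. So all $m_{ij}$ have the same value $k,$ and $\A=\C(kn,\ldots,kn).$ The converse is part of Theorem \ref{Theorem: classification}.
\end{proof}

\end{document}
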